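\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\half}{|\partial_t|^{1/2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Big pieces of parabolic hypersurfaces]{A short proof of the big pieces theorems\\ for parabolic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma\subset\R^{n+1}$ be parabolic Ahlfors--David regular with two-sided corkscrews. Bortz, Hoffman, Hofmann, Luna-Garcia and Nystr\"om proved that $\Sigma$ has big pieces of Lip(1,1/2) graphs if the corkscrews are weakly synchronized in time, and big pieces of regular Lip(1,1/2) graphs if $\Sigma$ is parabolic uniformly rectifiable. We give short, self-contained proofs of both theorems and of their interior versions. The David--Jerison construction is replaced by a count of the overhangs above a disc, which can only grow as the disc shrinks. The resulting graph is an envelope of cones, and we show that it is already regular when $\Sigma$ is uniformly rectifiable.
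\end{abstract}

\maketitle

\section{Introduction}

David and Jerison \cite{DJ} showed that an Ahlfors--David regular (ADR) hypersurface which separates space at every location and scale has big pieces of Lipschitz graphs. Their graphs bound Lipschitz domains in the complement of the set, which makes the result useful for harmonic measure. For the heat equation the natural graphs are Lip(1,1/2), but this condition does not make caloric measure absolutely continuous \cite{KW}. One needs \emph{regular} graphs, which also have half a time derivative in BMO \cite{LM}.

This paper gives new proofs of the main results of Bortz, Hoffman, Hofmann, Luna-Garcia and Nystr\"om \cite{BHHLN}. Informally, they read as follows; see Section~\ref{s:results} for the exact statements.

\medskip
\noindent\underline{Theorem 1}: \emph{A parabolic ADR set with weakly time-synchronized two-sided corkscrews has big pieces of Lip(1,1/2) graphs.}

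\smallskip
\noindent\underline{Theorem 2}: \emph{A parabolic uniformly rectifiable set with two-sided corkscrews has big pieces of regular Lip(1,1/2) graphs.}

\smallskip
\noindent\underline{Corollary}: \emph{If the set is also time-symmetric ADR and bounds an open set $\Omega$, then in both theorems the graphs can be chosen to bound subdomains of $\Omega$.}
\medskip

The first parabolic theorem of this kind is due to Hofmann, Lewis and Nystr\"om \cite{HLN}, who assumed Reifenberg flatness. Nystr\"om and Str\"omqvist \cite{NS} then adapted \cite{DJ} under a stronger form of synchronization. The proof of Theorem 1 in \cite{BHHLN} follows \cite{NS} and relies on four lemmas from it. It shows that the bad set of each scale occupies a small fraction of each cube, and sums over the scales by constructing disjoint surfaces attached to the bad cubes. For Theorem 2, the graph is rebuilt by a Whitney extension, its $\beta$-numbers are estimated by a summation method from \cite{DS1}, and an argument from \cite{HLN} converts that estimate into the BMO bound.

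In the Euclidean setting there are other proofs, by David \cite{D}, David and Semmes \cite{DS2}, and F\"assler, Orponen and Rigot \cite{FOR}, and Badger \cite{B} gives a detailed refinement of \cite{DJ}. The proofs in \cite{DS2,FOR} show first that the set is nearly flat at most scales. That route is closed for Theorem 1, since a Lip(1,1/2) graph need not be close to a time-independent plane at any scale. Without corkscrews, parabolic uniform rectifiability gives big pieces of big pieces of regular graphs \cite{BHHLN1} and big pieces of regular bi-Lipschitz images \cite{BHS}. None of these results is used here.

Our proof rests on two observations. For the first, let $U$ be a component of the complement of $\Sigma$, and consider the vertical tube over a horizontal disc. An \emph{overhang} is a stretch of the tube whose floor lies in $U$ and whose ceiling lies in another component. The number of disjoint overhangs can only grow as the disc shrinks, and its average is bounded by the surface measure. So at a typical point it grows only a bounded number of times. On the other hand, if $\Sigma$ enters the cone of slope $L$ over a typical point visible from above, then the number grows nearby at about $\log L$ scales. This bounds $L$ and proves Theorem 1.

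The second observation is that the square of the parabolic distance is Lipschitz in time. Hence the envelope of the cones is Lipschitz in time away from their vertices, with the same bound as a Whitney extension. No second graph is needed for Theorem 2, and we can estimate the time differences of the envelope directly.

Several ingredients are borrowed. The cones over visible points, the maximal function of the projected measure, and the idea of charging an obstruction to the surface beneath a corkscrew all come from \cite{DJ}. Carleson estimates obtained by counting intersections with lines appear, in a different form, in \cite{CKN,NY,FOR}. The level set comparison in Lemma~\ref{l:local} is in the spirit of the comparison of $\beta$-numbers of nearby sets in \cite{AS}, and the last step is a criterion of Strichartz \cite{Stz}. The two lemmas proved in Section~\ref{s:geom} are essentially those of \cite{BHHLN}. We include proofs of all of these, so that the only outside tools are the weak type maximal inequality and basic Fourier analysis. We do not revisit the further results of \cite{BHHLN} on chord-arc domains and caloric measure.

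Section~\ref{s:prelim} contains the definitions and Section~\ref{s:results} the statements. Section~\ref{s:geom} treats synchronization. Theorems 1 and 2, with their interior versions, are proved in Sections~\ref{s:lip} and~\ref{s:reg}. Section~\ref{s:ex} shows that Theorem 1 fails without synchronization.

\section{Preliminaries and geometric notions}\label{s:prelim}

Let $n\ge1$. For $\X=(X,t)\in\R^n\times\R$ put
\[
\|\X\|=\max\{|X|,|t|^{1/2}\}.
\]
Distances, diameters and Lipschitz constants refer to this metric, so Lipschitz means Lip(1,1/2). The open balls $B_r(\X)$ are convex cylinders. Once spatial axes are chosen, we also write a point as $(z,h)$, where $h=x_n$ is its \emph{height} and $z=(x,t)\in\R^{n-1}\times\R=\R^n$. We set $\pi(z,h)=z$, and \emph{vertical} means parallel to the $h$-axis. The open balls $D_r(z)$ of the parabolic metric on $\R^n$ are called \emph{discs}. They have Lebesgue measure $c_nr^{n+1}$, and $D_r=D_r(0)$.

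Throughout, $\Sigma\subset\R^{n+1}$ is closed, and $\sigma$ is the restriction to $\Sigma$ of the $(n+1)$-dimensional Hausdorff measure of our metric. A set of diameter $\rho$ projects into a closed disc of radius $\rho$, so
\begin{equation}\label{e:proj}
|\pi(A)|\le c_n\,\sigma(A)\qquad\text{for }A\subset\Sigma .
\end{equation}
Let $T_0$ and $T_1$ be the infimum and supremum of $t$ on $\Sigma$. We call $B_r(X,t)$ \emph{admissible} if $(X,t)\in\Sigma$, $T_0<t<T_1$ and $0<r<\diam\Sigma$. We call it \emph{proper} if it also lies in $\R^n\times(T_0,T_1)$. When $T_0=-\infty$ and $T_1=\infty$, all balls centered on $\Sigma$ are proper. Implicit constants depend only on $n$ and on the constants in the hypotheses in force.

\subsection{Regular sets and uniform rectifiability}

\begin{definition}
$\Sigma$ is \emph{ADR} with constant $M$ if
\[
M^{-1}r^{n+1}\le\sigma(B_r(\X))\le Mr^{n+1}
\]
for all admissible balls. It is \emph{time-symmetric ADR} if moreover $T_0=-\infty$, $T_1=\infty$, and the lower bound holds for both the past half and the future half of each such ball.
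\end{definition}

Time slices are $\sigma$-null, so by a covering argument an ADR set satisfies $\sigma(B_r(\X))\lesssim r^{n+1}$ for all $\X\in\R^{n+1}$ and $r>0$. As in \cite{GH}, it follows that
\begin{equation}\label{e:slab}
\sigma\big(\{(Y,s)\in B_r(\X):|s-T|\le(ar)^2\}\big)\lesssim a\,r^{n+1}\qquad(0<a<1,\ T\in\R),
\end{equation}
because this set is covered by $Ca^{-n}$ balls of radius $2ar$. If $B_R(\X)$ is admissible, we may apply \eqref{e:slab} in $B_{R/2}(\X)$, with $T=T_0,T_1$ when these are finite, to find a point of $\Sigma\cap B_{R/2}(\X)$ whose time differs from both by $\gtrsim R^2$. Thus
\begin{equation}\label{e:proper}
\text{an admissible ball contains a proper ball of comparable radius.}
\end{equation}

\begin{definition}
For $\Y\in\Sigma$ and $r>0$ let
\[
\beta(\Y,r)^2=\inf_P\,r^{-n-3}\int_{B_r(\Y)}\dist(\cdot,P)^2\,d\sigma,
\]
where $P$ ranges over the hyperplanes parallel to the $t$-axis. An ADR set $\Sigma$ is \emph{uniformly rectifiable} (UR) with constants $(M,\tilde M)$ if
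\begin{equation}\label{e:UR}
\int_0^R\int_{B_R(\X)}\beta(\Y,r)^2\,d\sigma(\Y)\,\frac{dr}r\le\tilde MR^{n+1}\qquad(\X\in\Sigma,\ R>0).
\end{equation}
\end{definition}

\subsection{Corkscrews}

\begin{definition}
$\Sigma$ satisfies the \emph{corkscrew condition} with constant $\gamma\in(0,1)$ if each proper ball of radius $r$ contains two balls of radius $\gamma r$ lying in different components of $\R^{n+1}\setminus\Sigma$. The condition is \emph{weakly synchronized} if the centers of the two balls can be chosen to have the same time coordinate.
\end{definition}

\subsection{Big pieces}

Let $\half$ be the Fourier multiplier $|\tau|^{1/2}$ in the time variable. It acts on bounded functions in the sense of distributions, annihilates constants, and has kernel $\hat c\,|t-s|^{-3/2}$ off the diagonal. A Lipschitz function $\psi$ on $\R^n$ is \emph{regular} if $\half\psi\in\mathrm{BMO}$, that is, if the mean oscillation of $\half\psi$ over discs is bounded. The functions we construct are constant outside a compact set.

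\begin{definition}
$\Sigma$ has \emph{big pieces of Lip(1,1/2) graphs} if there are $\varepsilon,L>0$ such that for each admissible ball $B_R(\X)$, after a spatial rotation, some $L$-Lipschitz $\psi:\R^n\to\R$ satisfies
\[
\big|\{z:(z,\psi(z))\in\Sigma\cap B_R(\X)\}\big|\ge\varepsilon R^{n+1}.
\]
\end{definition}

Let $I_r(x,t)\subset\R^n$ be the cube $\{(y,s):|y_i-x_i|<r\text{ for all }i,\ |s-t|<r^2\}$.

\begin{definition}
Let $\Omega$ be open with $\partial\Omega=\Sigma$. Then $\Omega$ has \emph{interior big pieces of Lip(1,1/2) graphs} if there are $\varepsilon,L,c,C>0$ with the following property. Let $\hat\X\in\Omega$ and $d=\dist(\hat\X,\Sigma)$. After a spatial rotation, in which $\hat\X=(\hat z,\hat h)$, there are an $L$-Lipschitz function $\psi$ and a point $z_0\in\pi(\Sigma\cap B_{Cd}(\hat\X))$ such that
\begin{equation}\label{e:sub}
\tilde\Omega=\{(z,h):z\in I_{cd}(z_0),\ \psi(z)<h<\hat h+cd\}
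\end{equation}
is a domain with
\[
B_{\varepsilon d}(\hat\X)\subset\tilde\Omega\subset\Omega\cap B_{Cd}(\hat\X),\qquad
|\pi(\Sigma\cap\partial\tilde\Omega)\cap I_{cd}(z_0)|\ge\varepsilon d^{n+1}.
\]
\end{definition}

In either definition we speak of \emph{regular} graphs if the BMO norms of $\half\psi$ are uniformly bounded as well.

\begin{remark}
The definitions in \cite{BHHLN} use the metric $|X|+|t|^{1/2}$ and cubes $Q_r$ in place of balls. The two metrics differ by a factor of at most $2$, and $B_r\subset Q_r\subset B_{\sqrt n\,r}$. So, up to the values of the constants, the hypotheses there imply ours, and our conclusions imply the ones there.
\end{remark}

\section{Statement of the results}\label{s:results}

We begin with two elementary lemmas, which will supply synchronized balls.

\begin{lemma}\label{l:time}
Let $\Sigma$ be time-symmetric ADR. For all $(X,t)\in\Sigma$ and $s\in\R$ there is a point $(Y,s)\in\Sigma$ with $|X-Y|\lesssim|t-s|^{1/2}$.
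\end{lemma}

\begin{lemma}\label{l:sync}
If $\Sigma$ is UR and satisfies the corkscrew condition, then it satisfies the weakly synchronized corkscrew condition, with a constant depending only on $n,M,\tilde M,\gamma$.
\end{lemma}

The next four statements are Theorem 3.4, Corollary 3.1, Theorem 3.5 and Corollary 3.2 of \cite{BHHLN}, in the numbering of the arXiv version.

\begin{theorem}\label{t:1}
Let $\Sigma$ be ADR and satisfy the weakly synchronized corkscrew condition. Then $\Sigma$ has big pieces of Lip(1,1/2) graphs, with constants depending only on $n,M,\gamma$.
\end{theorem}

\begin{corollary}\label{c:1}
Let $\Omega$ be open, and let $\Sigma=\partial\Omega$ be time-symmetric ADR and satisfy the corkscrew condition. Then $\Omega$ has interior big pieces of Lip(1,1/2) graphs, with constants depending only on $n,M,\gamma$.
\end{corollary}

\begin{theorem}\label{t:2}
Let $\Sigma$ be UR and satisfy the corkscrew condition. Then $\Sigma$ has big pieces of regular Lip(1,1/2) graphs, with constants depending only on $n,M,\tilde M,\gamma$.
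\end{theorem}

\begin{corollary}\label{c:2}
If the set $\Sigma$ in Corollary~\ref{c:1} is also UR, then $\Omega$ has interior big pieces of regular Lip(1,1/2) graphs, with constants depending only on $n,M,\tilde M,\gamma$.
\end{corollary}

The corollaries in \cite{BHHLN} ask that one ball of each corkscrew pair lie in $\Omega$ and the other outside $\overline\Omega$. We shall not need this.

\section{Proof of the geometric lemmas}\label{s:geom}

\subsection{Proof of Lemma~\ref{l:time}}
We may assume that $r=|t-s|^{1/2}>0$. By \eqref{e:slab}, for a small $a=a(n,M)$, the half of $B_r(X,t)$ facing the time $s$ contains a point $(X',t')\in\Sigma$ with $|t'-t|>(ar)^2$. Thus $|X'-X|<r$ and $|t'-s|^{1/2}\le(1-a^2)^{1/2}r$. Repeating this step gives a sequence in $\Sigma$ whose increments decrease geometrically. Its limit is the required point. \qed

\subsection{Proof of Lemma~\ref{l:sync}}
Let $B_R(\X)$ be proper and let $\eta>0$. The set $B_{R/2}(\X)\times(\kappa R,R/4)$ has $d\sigma\,dr/r$-measure $\gtrsim R^{n+1}\log\frac1{4\kappa}$. If $\kappa=\kappa(n,M,\tilde M,\eta)$ is small, then by \eqref{e:UR} it contains a pair $(\Y,r)$ with $\Y\in\Sigma$ and $\beta(\Y,2r)<\eta$. Let $P$ be a plane witnessing this inequality, and put $P^*=\{\dist(\cdot,P)<\gamma r/4\}$. If some $\Z\in\Sigma\cap B_r(\Y)$ lay outside $P^*$, integration over $B_{\gamma r/8}(\Z)$ would give $\eta\gtrsim1$. So we can fix $\eta$ such that $\Sigma\cap B_r(\Y)\subset P^*$.

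Each of the two corkscrew balls in $B_r(\Y)$ contains a ball of radius $\gamma r/4$ disjoint from $P^*$: shift the center by $\gamma r/2$ away from $P$. Slide these two smaller balls in time until their centers have the time coordinate of $\Y$. They stay in $B_r(\Y)\setminus P^*$ throughout, so they never meet $\Sigma$ and remain in different components. \qed

\section{The proof of Theorem~\ref{t:1} and Corollary~\ref{c:1}}\label{s:lip}

\subsection{Reduction to a local statement}\label{ss:red}
Given a component $U$ of $\R^{n+1}\setminus\Sigma$, let $V$ be the union of the other components. Both sets are open, every segment from $U$ to $V$ meets $\Sigma$, and at least one ball of every corkscrew pair lies in $V$. In the next statement points are written as $(z,h)$.

\begin{proposition}\label{p:main}
Let $\Sigma$ be ADR and satisfy the corkscrew condition. Suppose that $H>0$ and
\[
B_3(0,0)\subset U,\qquad B_3(0,-H)\subset V.
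\]
Then there are a Borel set $E\subset D_1$ with $|E|\ge|D_1|/2$ and an $L$-Lipschitz function $\psi:\R^n\to[-H,0]$, vanishing outside $D_2$, such that
\[
\{(z,\psi(z)):z\in E\}\subset\Sigma,\qquad\{(z,h):\psi(z)<h\le0\}\subset U.
\]
The constant $L$ is bounded in terms of $n,M,\gamma$ and an upper bound for $H$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:1}]
By \eqref{e:proper}, an admissible ball $B_R(\X)$ contains two balls of radius $3\rho\approx R$ which lie in different components and are centered at the same time. A spatial rotation, a translation and a parabolic dilation by $1/\rho$ put them in the position of Proposition~\ref{p:main}, with $H\lesssim1$. The graph of $\psi$ over $E$ lies in the convex hull of the two balls. Undoing the dilation and translation, we obtain a piece of graph in $\Sigma\cap B_R(\X)$ whose projection has measure at least $|D_\rho|/2$.
\end{proof}

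\subsection{Proof of Corollary~\ref{c:1}}\label{ss:int}
Let $\hat\X=(\hat X,\hat t)\in\Omega$, $d=\dist(\hat\X,\Sigma)$ and $c=1/(4\sqrt n)$. The component $U$ containing $\hat\X$ lies in $\Omega$. Lemma~\ref{l:time}, applied to a nearest point of $\Sigma$, gives $\Y=(Y,\hat t)\in\Sigma$ with $|Y-\hat X|\lesssim d$. Choose a corkscrew ball $B_{3\rho}(X',t')\subset V\cap B_{cd/2}(\Y)$, where $3\rho=\gamma cd/2$.

Rotate so that $\hat X-X'$ points vertically upwards. Write $\hat\X=(\hat z,\hat h)$ and $z_0=\pi(X',t')$. Then $\|z_0-\hat z\|=|t'-\hat t|^{1/2}<cd/2$, and so
\[
I_{cd}(z_0)\times(\hat h-cd,\hat h+cd)\subset B_{d/2}(\hat\X)\subset U.
\]
This box contains $B_{3\rho}(z_0,\hat h-cd/2)$. The corkscrew ball lies directly below that ball, at distance $\lesssim\rho$, and the segment joining the two centers meets $\Sigma$. Hence $z_0\in\pi(\Sigma\cap B_{Cd}(\hat\X))$.

Apply Proposition~\ref{p:main}, translated and rescaled, to these two balls. We get a function $\psi$ with $\hat h-Cd\le\psi\le\hat h-cd/2$ and $\{\psi(z)<h\le\hat h-cd/2\}\subset U$. The rest of the domain $\tilde\Omega$ in \eqref{e:sub} lies in the box. Therefore
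\[
B_{cd/2}(\hat\X)\subset\tilde\Omega\subset\Omega\cap B_{C'd}(\hat\X).
\]
Finally, $\Sigma\cap\partial\tilde\Omega$ contains the graph of $\psi$ over at least half of $D_\rho(z_0)$. \qed

\subsection{Proof of Proposition~\ref{p:main}}\label{ss:main}
The hypothesis forces $H\ge6$ and $\pi(\Sigma)\supset D_3$. In particular $T_0\le-9$, $T_1\ge9$ and $\diam\Sigma>3$, so the ADR and corkscrew conditions are available wherever we use them below. Define a measure on $\R^n$, of total mass $\|\mu\|\lesssim H^{n+1}$, by
\[
\mu(A)=\sigma\big(\pi^{-1}(A)\cap B_{2H}(0,0)\big).
\]
For $z\in D_1$ let $f(z)$ be the largest $h\in(-H,0)$ with $(z,h)\in\Sigma$. Then
\begin{equation}\label{e:vis}
\{z\}\times(f(z),0]\subset U.
\end{equation}

\smallskip\noindent\emph{Step 1: counting overhangs.}
An \emph{overhang} of a disc $D$ is a nonempty interval $(a,b)\subset(-H,0)$ such that
\[
\overline D\times\{a\}\subset U\qquad\text{and}\qquad\overline D\times\{b\}\subset V.
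\]
Let $\theta=\gamma/8$ and $r_j=\theta^j$ for $j\ge0$. For $w\in D_2$, let $N_j(w)$ be the largest number of pairwise disjoint overhangs of $D_{r_j}(w)$. This function is lower semicontinuous, as $U$ and $V$ are open. An overhang of a disc is an overhang of any disc inside it, so $N_j\le N_{j+1}$.

If $(a,b)$ is an overhang of $D$, then $\Sigma\cap(D\times(a,b))$ projects onto $D$. By \eqref{e:proj}, therefore, $N_j(w)|D_{r_j}|\le c_n\,\mu(D_{r_j}(w))$, and Fubini's theorem gives $\int_{D_2}N_j\le c_n\|\mu\|$ for every $j$. Put
\[
A_j=\{w\in D_2:N_{j+1}(w)>N_j(w)\},\qquad S(z)=\sum_{j\ge0}\frac{|A_j\cap D_{r_j}(z)|}{|D_{r_j}|}.
\]
By Fubini's theorem and telescoping,
\[
\int_{\R^n}S=\sum_j|A_j|\le\sum_j\int_{D_2}(N_{j+1}-N_j)\le c_n\|\mu\|.
\]
By Chebyshev's inequality and the weak type maximal inequality, there is $\lambda\lesssim H^{n+1}$ for which the set
\[
E=\{z\in D_1:\ S(z)\le\lambda,\ \text{ and }\ \mu(D_r(z))\le\lambda r^{n+1}\text{ for all }r>0\}
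\]
has $|E|\ge|D_1|/2$. Let $m$ and $k$ be the least integers with $m>3^{n+1}M\lambda$ and $k>\lambda\theta^{-n-1}$, and set
\[
K=2m+H,\qquad L=4K\theta^{-k}.
\]

\smallskip\noindent\emph{Step 2: the cones over $E$ lie in $U$.}
Fix $z\in E$ and let
\[
\Gamma(z)=\{(y,h):f(z)+L\|y-z\|<h\le0\}.
\]
Since $L\ge H$, this is a union of vertical segments ending in $D_2\times\{0\}\subset U$. So it suffices to show that $\Gamma(z)$ misses $\Sigma$. Suppose instead that it contains a point $\Y=(y,f(z)+\ell)\in\Sigma$. Then $0<\ell<H$ and $\|y-z\|<\ell/L$. We claim that
\begin{equation}\label{e:claim}
A_j\cap D_{r_j}(z)\text{ contains a disc of radius }\theta r_j\quad\text{whenever}\quad4\ell/L\le r_j\le\ell/K.
\end{equation}
Since $\ell/K<1$, there are at least $k$ such indices $j\ge0$. The claim thus gives $S(z)\ge k\theta^{n+1}>\lambda$, a contradiction. To prove it, write $r=r_j$. We find a floor and a ceiling above the height $f(z)$.

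For the floor, consider the sets $D_{2r}(z)\times\{f(z)+2ir\}$, $1\le i\le m$. Their heights are at most $f(z)+\ell-r$. If each contained a point of $\Sigma$, the balls of radius $r$ about these points would be disjoint subsets of $B_{2H}(0,0)$, and we would have
\[
mM^{-1}r^{n+1}\le\mu(D_{3r}(z))\le\lambda(3r)^{n+1},
\]
contrary to the choice of $m$. So one of these sets misses $\Sigma$. It is connected, and it meets $U$ by \eqref{e:vis}. Hence
\begin{equation}\label{e:floor}
D_{2r}(z)\times\{a\}\subset U\quad\text{for some $a$ with }f(z)<a\le f(z)+\ell-r.
\end{equation}

For the ceiling, take a corkscrew ball $B_{2\theta r}(y',b)\subset V\cap B_{r/4}(\Y)$. Since $\|y-z\|<r/4$, we have
\begin{equation}\label{e:ceiling}
D_{2\theta r}(y')\times\{b\}\subset V,\qquad D_{2\theta r}(y')\subset D_{r/2}(z).
\end{equation}
Also $a<b<1/4$, and in fact $b<0$ because $(y',b)\notin B_3(0,0)$.

Now let $w\in D_{\theta r}(y')$. By \eqref{e:floor} and \eqref{e:ceiling}, $(a,b)$ is an overhang of $D_{\theta r}(w)$, and it lies above $f(z)$. The larger disc $D_r(w)$ contains $z$, so by \eqref{e:vis} all of its overhangs lie below $f(z)$. We can therefore add $(a,b)$ to any disjoint family of them, and $N_{j+1}(w)>N_j(w)$. Thus $D_{\theta r}(y')\subset A_j\cap D_r(z)$, which proves \eqref{e:claim}.

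\smallskip\noindent\emph{Step 3: the graph.}
We use McShane's formula \cite{McS}, truncated at height $0$:
\begin{equation}\label{e:psi}
\psi(y)=\min\Big\{0,\ \inf_{z\in E}\big(f(z)+L\|y-z\|\big)\Big\}.
\end{equation}
This function is $L$-Lipschitz, takes values in $[-H,0]$, and vanishes outside $D_2$. By Step 2,
\[
\{(y,h):\psi(y)<h\le0\}=\bigcup_{z\in E}\Gamma(z)\subset U.
\]
For $z\in E$ we have $\psi(z)\le f(z)$, and equality holds because $(z,f(z))\notin U$. \qed

\begin{remark}
Time plays no special role in this subsection. Deleting it gives a proof of the Euclidean David--Jerison theorem for ADR sets with two-sided corkscrews.
\end{remark}

\section{The proof of Theorem~\ref{t:2} and Corollary~\ref{c:2}}\label{s:reg}

The BMO norm of $\half\psi$ does not change when the graph is translated or parabolically dilated. So, by Lemma~\ref{l:sync} and the reductions in Subsections~\ref{ss:red} and~\ref{ss:int}, both results follow from the next proposition.

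\begin{proposition}\label{p:reg}
If the set $\Sigma$ in Proposition~\ref{p:main} is UR, then the function \eqref{e:psi} is regular. The BMO norm of $\half\psi$ is bounded in terms of $n,M,\tilde M,\gamma$ and an upper bound for $H$.
\end{proposition}

In this section implicit constants may depend on all these quantities, and hence on $L$. Write
\[
\delta(z)=\dist(z,E),\qquad\Psi(z)=(z,\psi(z)),\qquad\Delta_r\psi(x,t)=\psi(x,t+r^2)-\psi(x,t).
\]
The map $\Psi$ is $2L$-Lipschitz, and $\Psi(E)\subset\Sigma$. We have
\begin{equation}\label{e:three}
|\Delta_r\psi(z)|\le\min\{H,\ Lr,\ Lr^2/\delta(z)\}.
\end{equation}
Only the last bound needs proof. Let $w\in E$. Moving $z$ by $r^2$ in time changes $\|z-w\|^2$ by at most $r^2$. It therefore changes $\|z-w\|$ by at most $r^2/\|z-w\|\le r^2/\delta(z)$. This bound is uniform in $w$, so it passes through the infimum and the minimum in \eqref{e:psi}.

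At scales $r>\delta(z)$ we use the flatness of $\Sigma$.

\begin{lemma}\label{l:local}
Let $w\in E$ and $0<r\le1$, and let $P$ be a hyperplane parallel to the $t$-axis. Then
\[
\int_{D_{2r}(w)}|\Delta_r\psi|^2\,dz\lesssim\int_{B_{7Lr}(\Psi(w))}\dist(\cdot,P)^2\,d\sigma+\int_{D_{3r}(w)}\delta^2\,dz .
\]
\end{lemma}

\begin{proof}
Let $g=\min\{\dist(\cdot,P),r\}$. We first find $e\in\R^n$ with $\|e\|=r$ such that
\begin{equation}\label{e:two}
|\Delta_r\psi(z)|\le4L\big(g(\Psi(z))+g(\Psi(z+e))\big)\qquad\text{for all }z.
\end{equation}
Write $P=\{\nu'\cdot x+\nu_nh=p\}$, where $(\nu',\nu_n)$ is a unit vector. Put $u(x,t)=\nu'\cdot x+\nu_n\psi(x,t)-p$, so that $g\circ\Psi=\min\{|u|,r\}$. If $|\nu_n|\ge1/(4L)$, take $e=(0,r^2)$. Then \eqref{e:two} follows from $\nu_n\Delta_r\psi(z)=u(z+e)-u(z)$ and $|\Delta_r\psi|\le Lr$. Otherwise $|\nu'|\ge3/4$, and we take $e=(r\nu'/|\nu'|,0)$. Then $u(z+e)-u(z)\ge r/2$, so the right side of \eqref{e:two} is at least $2Lr$, and \eqref{e:two} holds again.

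It remains to bound $\int_{D_{3r}(w)}(g\circ\Psi)^2$. For $0<s<r$ let
\begin{align*}
G_s&=\{z\in D_{3r}(w):g(\Psi(z))>s>8L\delta(z)\},\\
F_s&=\{\Y\in B_{7Lr}(\Psi(w)):g(\Y)>s/2\}.
\end{align*}
If $z\in G_s$, the ball $B_{s/2}(\Psi(z))$ lies in $F_s$, and it contains a ball of radius $s/4$ centered on $\Psi(E)$. By the lower ADR bound and Fubini's theorem,
\[
s^{n+1}|G_s|\lesssim\int_{G_s}\sigma\big(B_{s/2}(\Psi(z))\big)\,dz\le|D_{s/2}|\,\sigma(F_s).
\]
Consequently
\[
|\{z\in D_{3r}(w):g(\Psi(z))>s\}|\lesssim\sigma(F_s)+|\{z\in D_{3r}(w):8L\delta(z)\ge s\}|.
\]
Multiply by $2s$ and integrate over $0<s<r$.
\end{proof}

\begin{lemma}\label{l:carleson}
For all $z_0\in\R^n$ and $R>0$,
\begin{equation}\label{e:carleson}
\int_{D_R(z_0)}\int_0^R|\Delta_r\psi(z)|^2\,\frac{dr}{r^3}\,dz\lesssim R^{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:three}, the ranges $r\le\delta(z)$ and $r\ge1$ contribute at most $L^2+H^2$ to the inner integral. This leaves $\delta(z)<r<\min\{R,1\}$, so we may assume that $E\cap D_{2R}(z_0)$ contains a point $w_*$.

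Fix $r<\min\{R,1\}$, and let $\{w_i\}$ be a maximal $r$-separated subset of $E\cap D_{2R}(z_0)$. If $\Y\in\Sigma\cap B_r(\Psi(w_i))$, then $B_{7Lr}(\Psi(w_i))\subset B_{8Lr}(\Y)$. Taking the infimum over $P$ in Lemma~\ref{l:local} and averaging over these $\Y$, we get
\[
\int_{D_{2r}(w_i)}|\Delta_r\psi|^2\lesssim r^2\int_{B_r(\Psi(w_i))}\beta(\Y,8Lr)^2\,d\sigma(\Y)+\int_{D_{3r}(w_i)}\delta^2 .
\]
The discs on the left cover $D_R(z_0)\cap\{\delta<r\}$, and the balls and discs on the right have bounded overlap. Summing in $i$ gives
\[
\int_{D_R(z_0)\cap\{\delta<r\}}|\Delta_r\psi|^2\lesssim r^2\int_{B_{9LR}(\Psi(w_*))}\beta(\Y,8Lr)^2\,d\sigma(\Y)+\int_{D_{5R}(z_0)\cap\{\delta<3r\}}\delta^2 .
\]
Now integrate against $dr/r^3$. The first term contributes $\lesssim R^{n+1}$ by \eqref{e:UR}. So does the second, because $\delta^2\int_{\delta/3}^\infty r^{-3}\,dr=9/2$ when $\delta>0$.
\end{proof}

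\begin{proof}[Proof of Proposition~\ref{p:reg}]
Estimate \eqref{e:carleson} is a parabolic form of Strichartz's condition \cite{Stz}, and we finish with the usual localization. We use only \eqref{e:carleson} and the Lipschitz bound. Both are invariant under translations and under $\psi\mapsto R^{-1}\psi(Rx,R^2t)$, so it suffices to bound the mean oscillation of $\half\psi$ on $D_1$.

Let $\chi:\R\to[0,1]$ equal $1$ on $[-2,2]$, vanish outside $(-3,3)$, and be linear on the two remaining intervals. Split $\psi-\psi(0)=\psi_1+\psi_2$, where $\psi_1=\chi(t)(\psi-\psi(0))$. By Plancherel's theorem in $t$,
\[
\int_{\{|x|<1\}}\big|\half\psi_1\big|^2\,dz=C\int_0^\infty\int_{\{|x|<1\}}|\Delta_r\psi_1|^2\,dz\,\frac{dr}{r^3}.
\]
For $r\le1$ and $|x|<1$, the difference $\Delta_r\psi_1$ vanishes outside $D_2$ and satisfies $|\Delta_r\psi_1|\le|\Delta_r\psi|+2Lr^2$. For $r>1$, the inner integral is at most $4\int_{\{|x|<1\}}\psi_1^2\lesssim1$. By \eqref{e:carleson}, the right side is therefore $\lesssim1$.

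For $(x,t)\in D_1$ we have
\[
\half\psi_2(x,t)=\hat c\int_{|s|>2}\frac{\psi_2(x,s)}{|s-t|^{3/2}}\,ds .
\]
Here $|\psi_2(x,s)-\psi_2(0,s)|\le L$ and $|\psi_2(0,s)|\le L|s|^{1/2}$. Hence
\[
\big|\half\psi_2(x,t)-\half\psi_2(0,0)\big|\lesssim\int_{|s|>2}\big(|s|^{-3/2}+|s|^{1/2}|s|^{-5/2}\big)\,ds\lesssim1 .
\]
Thus $\half\psi$ is within a bounded distance of a constant in $L^2(D_1)$, as required.
\end{proof}

\section{A counterexample}\label{s:ex}

Proposition~\ref{p:main} uses a single synchronized pair of balls, at the top scale. A standard product construction shows that this pair cannot be dispensed with. Let $\mathcal C_0$ be the Cantor set of sums $\sum_{k\ge1}\epsilon_k4^{-k}$ with $\epsilon_k\in\{0,3\}$, and put
\[
\mathcal C=\bigcup_{k\ge0}\big(4^k\mathcal C_0\cup(-4^k\mathcal C_0)\big),\qquad\Sigma=\{(X,t):X\in\R^n,\ t\in\mathcal C\}.
\]
The closed set $\mathcal C$ is Ahlfors regular of dimension $1/2$ in $\R$, so $\Sigma$ is ADR. Each interval $(t-r^2,t+r^2)$ with $t\in\mathcal C$ contains two different gaps of $\mathcal C$ of length $\gtrsim r^2$, so $\Sigma$ satisfies the corkscrew condition. But $|\pi(\Sigma)|=0$ for every choice of spatial axes, so $\Sigma$ does not have big pieces of Lip(1,1/2) graphs.

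\begin{thebibliography}{BHHLN1}

\bibitem[AS]{AS} J. Azzam and R. Schul, \emph{An analyst's traveling salesman theorem for sets of dimension larger than one}, Math. Ann. \textbf{370} (2018), 1389--1476.

\bibitem[B]{B} M. Badger, \emph{Null sets of harmonic measure on NTA domains: Lipschitz approximation revisited}, Math. Z. \textbf{270} (2012), 241--262.

\bibitem[BHHLN]{BHHLN} S. Bortz, J. Hoffman, S. Hofmann, J. L. Luna-Garcia and K. Nystr\"om, \emph{On big pieces approximations of parabolic hypersurfaces}, Ann. Fenn. Math. \textbf{47} (2022), 533--571; arXiv:2102.11912.

\bibitem[BHHLN1]{BHHLN1} S. Bortz, J. Hoffman, S. Hofmann, J. L. Luna-Garcia and K. Nystr\"om, \emph{Corona decompositions for parabolic uniformly rectifiable sets}, arXiv:2103.12497.

\bibitem[BHS]{BHS} S. Bortz, M. Hyde and M. Sharp, \emph{Big pieces of regular parabolic (bi-)Lipschitz images is equivalent to parabolic uniform rectifiability}, arXiv:2608.23250.

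\bibitem[CKN]{CKN} J. Cheeger, B. Kleiner and A. Naor, \emph{Compression bounds for Lipschitz maps from the Heisenberg group to $L_1$}, Acta Math. \textbf{207} (2011), 291--373.

\bibitem[D]{D} G. David, \emph{Morceaux de graphes lipschitziens et int\'egrales singuli\`eres sur une surface}, Rev. Mat. Iberoamericana \textbf{4} (1988), 73--114.

\bibitem[DJ]{DJ} G. David and D. Jerison, \emph{Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals}, Indiana Univ. Math. J. \textbf{39} (1990), 831--845.

\bibitem[DS1]{DS1} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$: Beyond Lipschitz graphs}, Ast\'erisque \textbf{193} (1991).

\bibitem[DS2]{DS2} G. David and S. Semmes, \emph{Quantitative rectifiability and Lipschitz mappings}, Trans. Amer. Math. Soc. \textbf{337} (1993), 855--889.

\bibitem[FOR]{FOR} K. F\"assler, T. Orponen and S. Rigot, \emph{Semmes surfaces and intrinsic Lipschitz graphs in the Heisenberg group}, arXiv:1803.04819.

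\bibitem[GH]{GH} A. Genschaw and S. Hofmann, \emph{A weak reverse H\"older inequality for caloric measure}, J. Geom. Anal. \textbf{30} (2020), 1530--1564.

\bibitem[HLN]{HLN} S. Hofmann, J. L. Lewis and K. Nystr\"om, \emph{Existence of big pieces of graphs for parabolic problems}, Ann. Acad. Sci. Fenn. Math. \textbf{28} (2003), 355--384.

\bibitem[KW]{KW} R. Kaufman and J.-M. Wu, \emph{Singularity of parabolic measures}, Compositio Math. \textbf{40} (1980), 243--250.

\bibitem[LM]{LM} J. L. Lewis and M. A. M. Murray, \emph{The method of layer potentials for the heat equation in time-varying domains}, Mem. Amer. Math. Soc. \textbf{114} (1995), no. 545.

\bibitem[McS]{McS} E. J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem[NY]{NY} A. Naor and R. Young, \emph{Vertical perimeter versus horizontal perimeter}, Ann. of Math. (2) \textbf{188} (2018), 171--279.

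\bibitem[NS]{NS} K. Nystr\"om and M. Str\"omqvist, \emph{On the parabolic Lipschitz approximation of parabolic uniform rectifiable sets}, Rev. Mat. Iberoam. \textbf{33} (2017), 1397--1422.

\bibitem[Stz]{Stz} R. S. Strichartz, \emph{Bounded mean oscillation and Sobolev spaces}, Indiana Univ. Math. J. \textbf{29} (1980), 539--558.

\end{thebibliography}

\end{document}
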